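\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ddiv}{\operatorname{div}}
\title{Sharp Steklov upper bound for all submanifolds\\ spanning a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every value of the volume, we determine the best upper bound for the first Steklov eigenvalue of a submanifold of Euclidean space bounded by a round sphere. No symmetry is assumed. The bound is explicit and has corners at the odd multiples of the volume of the ball. For an arbitrary prescribed boundary, we show that the first eigenvalue can be arbitrarily large, and we find the optimal growth of the $k$-th eigenvalue, both in the volume and in $k$.
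\end{abstract}

\noindent{\it Classification AMS $2020$}: 35P15, 58J50, 49Q10, 35B27

\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with boundary $\Sigma$ and outward unit normal $\nu$. The Steklov problem asks for harmonic functions $f\neq0$ on $M$ with $\partial_\nu f=\sigma f$ along $\Sigma$. We list its eigenvalues with multiplicity as
$$
0=\sigma_0(M)<\sigma_1(M)\le\sigma_2(M)\le\cdots\nearrow\infty .
$$

For $n\ge3$, the metric of $\Sigma$ alone gives no upper bound on $\sigma_1$, see \cite{CEG}. Colbois, Girouard and Gittins \cite{CGG} studied the more rigid situation where $\Sigma$ is a fixed submanifold of $\R^m$ and $M$ ranges over the submanifolds of $\R^m$ which it bounds. They proved that
\begin{equation}\label{cgg}
\sigma_k(M)\le A_\Sigma\,|M|\,k^{2/(n-1)},
\end{equation}
where $|M|$ is the volume and $A_\Sigma$ depends only on $\Sigma$. Eigenvalues can be made small in this class \cite{CGM}. In the other direction, \eqref{cgg} leaves open whether the volume is needed at all, and whether the exponent of $k$ can be lowered to the exponent $1/(n-1)$ of Weyl's law. Bounds with the Weyl exponent hold if more of the geometry is controlled \cite{CG}. We refer to \cite{CGGS} for a survey of these problems.

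Sharp results have been obtained under symmetry. In \cite{CV}, Colbois and Verma consider hypersurfaces of revolution bounded by the unit sphere $\Sp^{n-1}$, $n\ge3$. They show that the $k$-th distinct eigenvalue is less than $k+n-2$, and that this is optimal. In particular $\sigma_1<n-1$, whatever the volume. See \cite{Ts} for two boundary components and \cite{BCGGL} for warped products.

\medskip
Our aim is to find the sharp bound on $\sigma_1$ with no assumption of symmetry. Throughout, submanifolds are smooth, compact, connected and embedded, but not necessarily orientable. We regard $\R^n$ as a subspace of $\R^m$, $m>n$, and write $\B^n$ for its closed unit ball. For $\theta\ge1$, choose an \emph{odd} integer $a$ with $a\le\theta\le a+2$ and set
\begin{equation}\label{profile}
S_n(\theta)=\theta-\frac{(\theta-a)(a+2-\theta)}{n(a+2)-(\theta-a)}
=\frac{(a+2)\big((n-1)\theta+a\big)}{n(a+2)+a-\theta}.
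\end{equation}
The function $S_n$ is continuous and strictly increasing on $[1,\infty)$.

\begin{theorem}\label{main}
Let $n\ge2$ and let $M\subset\R^m$ be an $n$-dimensional submanifold with boundary $\Sp^{n-1}$. Then $|M|\ge|\B^n|$ and
$$
\sigma_1(M)\le \frac{n}{\dfrac1{\sigma_1(M)}+\dots+\dfrac1{\sigma_n(M)}}\le S_n\!\left(\frac{|M|}{|\B^n|}\right).
$$

The bound is sharp at every volume. Given $\theta\ge1$ and $\epsilon>0$, there is a hypersurface $M\subset\R^{n+1}$ with boundary $\Sp^{n-1}$ such that $|M|\le\theta|\B^n|$ and $\sigma_1(M)>S_n(\theta)-\epsilon$. For $n\ge3$ it can be chosen diffeomorphic to a ball.

The second inequality is strict unless $M=\B^n$.
\end{theorem}

For example, a surface of area $2\pi$ spanning the unit circle has $\sigma_1<9/5$, and $9/5$ is the best constant. Testing with the coordinate functions gives the elementary bound $\sigma_1(M)\le|M|/|\B^n|$. By Theorem \ref{main}, that bound is optimal exactly when $|M|/|\B^n|$ is an odd integer. The restriction $n\ge3$ in the statement on topology is necessary, since by Weinstock's inequality \cite{We} a topological disk spanning the unit circle has $\sigma_1\le1$.

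\medskip
Our second result settles the two questions raised by \eqref{cgg}, for every boundary and in every codimension. Put
$$
\sigma_k^*(\Sigma,V)=\sup\{\sigma_k(M)\ :\ M\subset\R^m,\ \partial M=\Sigma,\ |M|\le V\}.
$$

\begin{theorem}\label{general}
Let $M_0\subset\R^m$ be a submanifold of dimension $n$, $2\le n<m$, with boundary $\Sigma\ne\emptyset$. There are constants $c,C>0$, depending only on $M_0$, such that for all $k\ge1$ and all $V\ge2|M_0|$,
$$
c\,V\,k^{2/(n-1)}\le\sigma_k^*(\Sigma,V)\le C\,V\,k^{2/(n-1)} .
$$
In particular, $\Sigma$ bounds submanifolds with arbitrarily large $\sigma_1$. For $n\ge3$, the lower bound persists among submanifolds diffeomorphic to $M_0$.
\end{theorem}

The upper bound here is \eqref{cgg}, and the lower bound is new. We do not determine the best constants for $k\ge2$.

\medskip
Odd integers appear because $M$ has an odd number of sheets over almost every point of $\B^n$. A stack of $K$ close and well connected sheets behaves like a medium of conductivity $K$. The number $S_n(\theta)$ is the effective conductivity of the coated ball of Hashin and Shtrikman \cite{HS}, with a core of conductivity $a$ and a coating of conductivity $a+2$. Their upper bound does not prove Theorem \ref{main}, however. It depends on the largest conductivity present, whereas $M$ may have any number of sheets, and these may be tilted.

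To handle this we follow the translation method for composites \cite{Ta,KS}, but replace the usual quadratic form by a function of linear growth. Up to normalization, it is Burkholder's function for the weak type inequality for martingales \cite{Bu}. The integral inequality we need for it, Proposition \ref{integral}, is proved with an obstacle problem. The idea of using an obstacle problem in place of a Calder\'on--Zygmund decomposition comes from work on the Riesz transform \cite{OSS}. In the constructions, we use small holes as in \cite{RT}, and thin tubes to correct the topology as in \cite{FS}.

\medskip
Section \ref{facts} collects some facts on Steklov problems with a conductivity. In Section \ref{folded} we realize odd conductivities by folded submanifolds and compute two examples. Section \ref{fields} is about divergence-free matrix fields, and both theorems are proved in Section \ref{proofs}.

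\section{Some general facts about weighted and mixed problems}\label{facts}

A \emph{conductivity} on $M$ is a bounded measurable function $K\ge1$. The associated energy and eigenvalues are
\begin{equation}\label{minmax}
\mathcal E(f)=\int_MK|\nabla f|^2,\qquad
\sigma_k(M,K)=\min_{\mathcal F}\ \max_{0\ne f\in\mathcal F}\ \frac{\mathcal E(f)}{\int_\Sigma f^2},
\end{equation}
where $\mathcal F$ runs over the $(k+1)$-dimensional subspaces of $H^1(M)$ on which the trace is injective. Thus $\sigma_k(M,1)=\sigma_k(M)$. We allow the metric to be only Lipschitz in the interior. By \eqref{minmax}, the eigenvalues are continuous under bi-Lipschitz deformations whose constants tend to $1$.

If $A$ is a collar of $\Sigma$, let $\sigma_k^N(A)$ be the eigenvalues with the Steklov condition on $\Sigma$ and the Neumann condition on the rest of $\partial A$. Restricting functions to $A$ gives
\begin{equation}\label{bracket}
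\sigma_k(M,K)\ge\big(\inf_AK\big)\,\sigma_k^N(A).
\end{equation}

The next standard observation will be used three times.

\begin{prop}\label{lsc}
Let $(M_j,K_j)$ and $(M,K)$ have energies $\mathcal E_j$ and $\mathcal E$, and suppose that all these manifolds contain the same collar of their boundary $\Sigma$. Assume the following along every subsequence: if $u_j\in H^1(M_j)$ have bounded energy and their traces converge in $L^2(\Sigma)$ to $f$, then some $u\in H^1(M)$ with trace $f$ satisfies $\mathcal E(u)\le\liminf\mathcal E_j(u_j)$. Then, for each $k$,
$$
\liminf_{j\to\infty}\sigma_k(M_j,K_j)\ge\sigma_k(M,K).
$$
\end{prop}

\begin{proof}
We may assume that $\sigma_k(M_j,K_j)$ has a finite limit $\ell$. Take the first $k+1$ eigenfunctions of $(M_j,K_j)$, orthonormal on $\Sigma$. They are bounded in $H^1$ of the common collar. Along a subsequence, their traces therefore converge in $L^2(\Sigma)$ to an orthonormal family. By assumption, each $f$ in the span of this family has an extension to $M$ of energy at most $\ell\int_\Sigma f^2$. The extension of least energy depends linearly on $f$, so \eqref{minmax} gives $\sigma_k(M,K)\le\ell$.
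\end{proof}

\section{Folded submanifolds of Euclidean space}\label{folded}

In this section $M_0\subset\R^m$ is a submanifold of dimension $n$, $2\le n<m$, with boundary $\Sigma\neq\emptyset$.

\subsection{Folding a submanifold}

Let $D$ be a small closed geodesic ball in the interior of $M_0$, and let $l\ge1$ be an integer. Let $P$ and $Q$ be compact domains with smooth boundary such that $P\subset\inte Q$ and $Q\subset D$. We assume that $M_0\setminus P$ and $Q\setminus P$ are connected, but $P$ need not be. Consider the $2l+1$ sheets
$$
N_0=M_0\setminus\inte P,\qquad N_1=\dots=N_{2l-1}=Q\setminus\inte P,\qquad N_{2l}=Q .
$$
Glue $N_{i-1}$ to $N_i$ along $\partial P$ when $i$ is odd, and along $\partial Q$ when $i$ is even. The result is a manifold $\widehat M=\widehat M(P,Q)$ with boundary $\Sigma$ and a Lipschitz metric. Its volume is
\begin{equation}\label{volume}
|\widehat M|=|M_0|+2l\,|Q\setminus P|<|M_0|+2l\,|D| .
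\end{equation}
An element of $H^1(\widehat M)$ is a family of functions $u^i\in H^1(N_i)$ whose traces agree where the sheets are glued.

\begin{prop}\label{fold}
For small $h>0$ there are submanifolds $M_h\subset\R^m$, which agree with $M_0$ outside an $O(h)$-neighborhood of $D$, such that $|M_h|\to|\widehat M|$ and $\sigma_k(M_h)\to\sigma_k(\widehat M)$ as $h\to0$. If $P$ and $Q$ are diffeomorphic to closed balls, then $M_h$ is diffeomorphic to $M_0$.
\end{prop}

\begin{proof}
Choose a unit normal field $e$ along $D$. For small $h$, the map $(p,z)\mapsto p+ze(p)$ embeds $D\times[0,2lh]$ in $\R^m$, and its image meets $M_0$ only at $z=0$. The induced metric differs from the product metric by a factor $1+O(h)$. Place the sheet $N_i$ at height $z=ih$.

Suppose that $N_{i-1}$ and $N_i$ are glued along $\partial P$. Let $t\in[0,t_0]$ be the distance to $\partial P$ in a thin collar inside $Q\setminus\inte P$. Over this collar, the two sheets form the product of $\partial P$ with two parallel segments of the $(t,z)$-plane. Replace the parts $t\le h$ of these segments by a smooth U-turn of length $O(h)$ contained in $[0,h]\times[(i-1)h,ih]$. Do the same along $\partial Q$. The turns over $\partial P$ occupy disjoint ranges of heights below $N_{2l}$, and those over $\partial Q$ occupy disjoint ranges above $N_0$. We thus obtain a smooth embedded submanifold $M_h$.

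Each plane curve, made of two segments and a turn, has length $2t_0+O(h)$. Parametrize it at constant speed by $\tau\in[-t_0,t_0]$, so that $t=|\tau|+O(h)$. This defines a homeomorphism $\widehat M\to M_h$ with bi-Lipschitz constant $1+O(h)$, and the convergence follows.

If $P$ and $Q$ are balls, apply the disk theorem \cite{Pa} first to $Q$ and then to $P$ inside $Q$. It gives a diffeomorphism of $M_0$ which carries them to concentric coordinate balls. In these coordinates the folding only inserts spherical shells, glued by the identity of $\Sp^{n-1}$, and this does not change the diffeomorphism type.
\end{proof}

The construction is local, so it can be carried out in finitely many disjoint balls at once.

\subsection{Realization of odd conductivities}

\begin{prop}\label{realize}
Let $K$ be a conductivity on $M_0$ which takes odd integer values and is locally constant on an open set of full measure. For every $k\ge1$ and $\epsilon>0$, there is a submanifold $M\subset\R^m$ with boundary $\Sigma$ such that
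$$
|M|\le\int_{M_0}K\qquad\text{and}\qquad\sigma_k(M)>\sigma_k(M_0,K)-\epsilon .
$$
If $n\ge3$, it can be chosen diffeomorphic to $M_0$.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to finitely many balls.} By Vitali's theorem, almost all of $M_0$ is covered by disjoint small closed geodesic balls $D_1,D_2,\dots$ in its interior, on each of which $K$ is constant. Let $K_j=K$ on $D_1\cup\dots\cup D_j$ and $K_j=1$ elsewhere, so that $K_j\nearrow K$ almost everywhere. A sequence $u_j$ as in Proposition \ref{lsc} has a weak limit point $u$ in $H^1(M_0)$, and
$$
\int K_i|\nabla u|^2\le\liminf_j\int K_j|\nabla u_j|^2\quad\text{for every } i.
$$
By monotone convergence, Proposition \ref{lsc} applies. We may therefore replace $K$ by some $K_j$.

If $K\equiv1$, take $M=M_0$. Otherwise, the next steps are performed simultaneously in all the balls where $K>1$. To keep the notation light, we describe them for one ball $D$, with $K=1+2l\mathbf 1_D$.

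\medskip
\emph{Step 2. Connecting the sheets.} Identify $D$ with a Euclidean ball by normal coordinates. Consider those closed cubes of a grid of mesh $\delta$ which lie in $\inte D$. In each cube take two closed balls $B'$ and $B''$ of radius $r=\delta^{1+1/n}$, centered at distance $\delta/4$ on opposite sides of the center of the cube. Put
$$
P_\delta=\bigcup B',\qquad Q_\delta=D\setminus\bigcup\inte B'',\qquad \widehat M_\delta=\widehat M(P_\delta,Q_\delta).
$$
The small balls have total volume $O(\delta)$. We claim that
\begin{equation}\label{holes}
\liminf_{\delta\to0}\sigma_k(\widehat M_\delta)\ge\sigma_k(M_0,K).
\end{equation}

Let $u_\delta=(u_\delta^0,\dots,u_\delta^{2l})$ be as in Proposition \ref{lsc}. Extend each $u^i_\delta$ into the holes $B$ of its sheet so that $\int_B|\nabla u^i_\delta|^2\le C\int_{2B\setminus B}|\nabla u^i_\delta|^2$. By scaling, $C$ does not depend on $\delta$. The extended functions have bounded energy. Along a subsequence which realizes the lower limit of the original energies, $u_\delta^0$ converges to some $u$, weakly in $H^1(M_0)$ and strongly in $L^2$.

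In each cube $\mathcal C$, the difference $w=u_\delta^i-u_\delta^{i-1}$ vanishes on $\partial B'$ or on $\partial B''$. In polar coordinates about the center of that ball, for $t>r$ and $t\omega\in\mathcal C$,
$$
w(t\omega)^2\le C\delta\,r^{1-n}\int_r^t|\nabla w(\tau\omega)|^2\tau^{n-1}d\tau .
$$
Integrating, and using the Poincar\'e inequality inside the ball, we get
$$
\int_{\mathcal C}w^2\le C\delta^{n+1}r^{1-n}\int_{\mathcal C}|\nabla w|^2=Cr\int_{\mathcal C}|\nabla w|^2 .
$$
Hence every $u_\delta^i$ converges to the same function $u$ in $L^2_{\rm loc}(\inte D)$, and $\nabla u^i_\delta\rightharpoonup\nabla u$ in $L^2(D)$. Since the volume of the holes tends to $0$, the weak limits do not change if the gradients are set equal to $0$ in the holes. By weak lower semicontinuity,
$$
\liminf\int_{\widehat M_\delta}|\nabla u_\delta|^2\ge\int_{M_0}|\nabla u|^2+2l\int_D|\nabla u|^2=\int_{M_0}K|\nabla u|^2 .
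$$
Proposition \ref{lsc} now gives \eqref{holes}. Together with \eqref{volume} and Proposition \ref{fold}, this proves everything except the statement on topology.

\medskip
\emph{Step 3. Restoring the topology.} Let $n\ge3$ and fix $\delta$. By general position, there are disjoint smooth arcs in $Q_\delta\setminus\inte P_\delta$ which join the balls $B'$ in a chain and join each ball $B''$ to $\partial D$. We take them transverse to the boundary of this region at their endpoints, and otherwise in its interior. Add to $P_\delta$ thin tubes around the arcs of the first kind, and remove from $Q_\delta$ thin tubes around the arcs of the second kind. Smooth the corners, making all changes within distance $\eta$ of the arcs. The resulting domains $P^\eta\subset\inte Q^\eta$ are diffeomorphic to closed balls.

Let $\Gamma\subset\widehat M_\delta$ be the union of the copies of the arcs in all the sheets. Each compact subset of $\widehat M_\delta\setminus\Gamma$ is contained in $\widehat M(P^\eta,Q^\eta)$ for small $\eta$. Since $n\ge3$, the set $\Gamma$ has zero $(n-1)$-dimensional measure. So its complement is connected, and it is removable for Sobolev functions.

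Let $u_\eta$, $\eta\to0$, be as in Proposition \ref{lsc}. By the Poincar\'e inequality, a subsequence converges weakly in $H^1_{\rm loc}(\widehat M_\delta\setminus\Gamma)$. The energy of the limit is at most the lower limit of the energies, and the limit belongs to $H^1(\widehat M_\delta)$ by removability. Therefore
$$
\liminf_{\eta\to0}\sigma_k\big(\widehat M(P^\eta,Q^\eta)\big)\ge\sigma_k(\widehat M_\delta),
$$
and we conclude again by \eqref{volume} and Proposition \ref{fold}.
\end{proof}

\subsection{The first eigenvalue of a coated ball}

\begin{prop}\label{coated}
Let $a$ be odd, $b=a+2$ and $a\le\theta<b$. Define $r_0\in(0,1]$ by $r_0^n=(b-\theta)/2$. On $\B^n$, let $K=a$ for $|x|\le r_0$ and $K=b$ for $|x|>r_0$. Then
$$
\int_{\B^n}K=\theta|\B^n|\qquad\text{and}\qquad\sigma_1(\B^n,K)=S_n(\theta).
$$
\end{prop}

\begin{proof}
The first equality is immediate. The second is clear for $\theta=a$, so let $\theta>a$. By separation of variables, the spherical harmonics of degree $j$ give the eigenvalue
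$$
\min_{f(1)=1}\int_0^1K\Big(f'^2+\frac{j(j+n-2)}{r^2}f^2\Big)r^{n-1}dr .
$$
This vanishes for $j=0$ and increases with $j$, so $\sigma_1$ corresponds to $j=1$. Up to a factor, the minimizer is then $f=r$ for $r\le r_0$ and $f=\alpha r+\beta r^{1-n}$ for $r\ge r_0$. Continuity of $f$ and of $Kf'$ at $r_0$ gives
$$
\alpha=1-\frac2{nb},\qquad\beta=\frac{2r_0^n}{nb}=\frac{b-\theta}{nb}.
$$
Consequently
$$
\sigma_1(\B^n,K)=b\,\frac{\alpha-(n-1)\beta}{\alpha+\beta}=\frac{b\big((n-1)\theta+a\big)}{nb+a-\theta}. \qedhere
$$
\end{proof}

\subsection{Conductivities concentrated near the boundary}

Let $0=\lambda_0(\Sigma)\le\lambda_1(\Sigma)\le\cdots$ be the Laplace eigenvalues of $\Sigma$.

\begin{prop}\label{collar}
For $V>|M_0|$ and $k\ge1$,
$$
\sigma_k^*(\Sigma,V)\ge\frac{V-|M_0|}{|\Sigma|}\,\lambda_k(\Sigma).
$$
If $n\ge3$, this remains true when the supremum is restricted to submanifolds diffeomorphic to $M_0$.
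\end{prop}

\begin{proof}
Let $A_w$ be the collar of width $w$ of $\Sigma$ in $M_0$. For a large integer $j$, choose $w$ so that $2j|A_w|=V-|M_0|$, and put $K=1+2j\mathbf 1_{A_w}$. Then $\int K=V$, and $2jw\to(V-|M_0|)/|\Sigma|$ as $j\to\infty$.

Up to a factor $1+O(w)$, the metric of $A_w$ is that of the product $\Sigma\times[0,w]$. The Steklov--Neumann eigenvalues of the product are $\sqrt{\lambda_k}\tanh(w\sqrt{\lambda_k})$. By \eqref{bracket},
$$
\sigma_k(M_0,K)\ge2j\,(1-O(w))\sqrt{\lambda_k}\tanh\big(w\sqrt{\lambda_k}\big)\longrightarrow\frac{V-|M_0|}{|\Sigma|}\lambda_k .
$$
It remains to apply Proposition \ref{realize}.
\end{proof}

\section{Divergence-free matrix fields}\label{fields}

For real $n\times n$ matrices we write $A:B=\tr(AB^T)$ and $|A|^2=A:A$. The trace-free part of $A$ is $A^\circ=A-\frac1n(\tr A)I$, so that $|A|^2=|A^\circ|^2+\frac1n(\tr A)^2$.

\subsection{An integral inequality}

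Let $R>0$. For a trace-free matrix $A$ and $y\in\R$, define
$$
U(A,y)=\begin{cases}|A|^2-y^2+R^2&\text{if }|A|+|y|\le R,\\[2pt] 2R|A|&\text{otherwise.}\end{cases}
$$
The first expression exceeds the second by $(R-|A|)^2-y^2$. Hence $U$ is continuous, and
\begin{equation}\label{Ulower}
U(A,y)\ge2R|A|\ \text{ always},\qquad U(A,y)\ge|A|^2-y^2+R^2\ \text{ if }|A|\le R .
\end{equation}
In the first region the gradient of $U$ is $(2A,-2y)$, and $2|A|+2|y|\le2R$ there. It follows that
\begin{equation}\label{Ulip}
|U(A+A',y+y')-U(A,y)|\le2R\max(|A'|,|y'|).
\end{equation}

\begin{prop}\label{integral}
Let $G$ be a smooth, compactly supported matrix field on $\R^n$ with $\sum_j\partial_jG_{ij}=0$ for every $i$. Put $g=\tr G/\sqrt{n(n-1)}$. Then $\int G=0$, and for $|y_0|\le R$,
$$
\int_{\R^n}\big(U(G^\circ,y_0+g)-U(0,y_0)\big)\ge0 .
$$
\end{prop}

\begin{proof}
Integrating the divergence condition against linear functions gives $\int G=0$. We regard $G$ as a field on a flat torus $\T$, obtained from a large cube containing its support. In this proof $\Delta=\sum\partial_i^2$.

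Consider the convex functional
$$
v\longmapsto\int_\T\Big(\frac12|\nabla v|^2+R|v|-G^\circ:v\Big)
$$
on $H^1$ fields of trace-free matrices. It is coercive because $G^\circ$ has mean zero, so it has a minimizer $v$. Define the distribution
$$
Z=G^\circ+\Delta v .
$$
Comparing $v$ with $v+t\phi$ gives $|\langle Z,\phi\rangle|\le R\int|\phi|$. Thus $Z$ is a trace-free field with $|Z|\le R$, and $v\in H^2$. Comparing $v$ with $(1+t)v$ gives $\int Z:v=R\int|v|$. Hence $Z=Rv/|v|$ almost everywhere on $\Omega=\{v\ne0\}$.

Test the equation for $Z$ against $v_\eta=v/\sqrt{|v|^2+\eta}$. This field is the gradient of a convex function evaluated at $v$, so $\int\nabla v:\nabla v_\eta\ge0$ and $\int Z:v_\eta\le\int G^\circ:v_\eta$. Letting $\eta\to0$, we get
\begin{equation}\label{kato}
R\,|\Omega|\le\int_\Omega|G^\circ| .
\end{equation}

Write $\ddiv\ddiv v=\sum\partial_i\partial_jv_{ij}$ and set
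$$
\tilde g=g-\sqrt{\tfrac n{n-1}}\ \ddiv\ddiv v\in L^2(\T).
$$
This function has mean zero. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applying this twice, we see that $\nabla^2v=0$ almost everywhere outside $\Omega$. Therefore
\begin{equation}\label{agree}
Z=G^\circ\quad\text{and}\quad\tilde g=g\qquad\text{almost everywhere on }\T\setminus\Omega .
\end{equation}

The equation $\ddiv\ddiv G=0$ can be rewritten as
$$
\ddiv\ddiv Z+\sqrt{\tfrac{n-1}n}\ \Delta\tilde g=0 .
$$
Let $\xi\ne0$ be a frequency and $\omega=\xi/|\xi|$. Since $Z$ is trace-free, the Fourier coefficients satisfy
$$
\sqrt{\tfrac{n-1}n}\ \tilde g_\xi=-Z_\xi:\Big(\omega\otimes\omega-\frac1nI\Big).
$$
The matrix in parentheses has norm $\sqrt{(n-1)/n}$. By Parseval's identity, $\int\tilde g^2\le\int|Z|^2$. As $\tilde g$ has mean zero, this yields
$$
U(0,y_0)\,|\T|=(R^2-y_0^2)|\T|\le\int_\T\big(|Z|^2-(y_0+\tilde g)^2+R^2\big).
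$$

On $\T\setminus\Omega$ the last integrand is at most $U(G^\circ,y_0+g)$, by \eqref{agree}, \eqref{Ulower} and $|Z|\le R$. On $\Omega$ it is at most $2R^2$, and by \eqref{kato} and \eqref{Ulower},
$$
2R^2|\Omega|\le\int_\Omega2R|G^\circ|\le\int_\Omega U(G^\circ,y_0+g).
$$
Adding the two contributions finishes the proof.
\end{proof}

\subsection{A lower bound for an odd number of sheets}\label{sheets}

Fix an odd integer $a\ge1$ and put
$$
b=a+2,\qquad\mu=n-\frac2b,\qquad R^2=\frac{2b\mu}n .
$$
Note that $b\mu=(n-1)b+a$ and $\mu>n-1$. The number $\mu$ will serve as a Lagrange multiplier for the volume. If $K$ flat sheets share a current $J$, their energy plus $\mu$ times their volume has density at least
$$
W_K(J)=\frac{|J|^2}K+\mu K .
$$
We compare this with
$$
F(J)=\frac{2\mu}n\tr J+\frac1b\,U\big(J^\circ,y(J)\big),\qquad y(J)=\frac{\tr J-b\mu}{\sqrt{n(n-1)}} .
$$
Where $|J^\circ|+|y(J)|\le R$, expanding the squares shows that $F$ equals
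$$
q(J)=\frac{|J|^2}b+\mu b-\frac{(\tr J-b\mu)^2}{(n-1)b}.
$$
Elsewhere, and also on the boundary of this region, $F$ equals
$$
L(J)=\frac{2\mu}n\tr J+\frac{2R}b|J^\circ| .
$$

\begin{prop}\label{pointwise}
\begin{enumerate}
\item[(i)] For every odd integer $K\geq1$ and every matrix $J$, we have $F(J)\le W_K(J)$.
\item[(ii)] There are a convex, positively $1$-homogeneous function $\Psi$ and a number $0<\kappa<\sqrt\mu$ such that
$$
F(J+Y)\le F(J)+\Psi(Y)\ \text{ for all }J,Y,\qquad\Psi(Y)\le2\kappa|Y|\ \text{ if }\det Y=0 .
$$
\end{enumerate}
\end{prop}

\begin{proof}
Since $\mu^2/n+R^2/b^2=\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
L(J)\le2\sqrt\mu\,|J|\le W_K(J)\qquad\text{for all }K>0 .
\end{equation}
Equality in the first inequality forces $(\tr J)^2=\mu|J|^2$.

(i) By \eqref{CS}, we may assume that $|J^\circ|+|y(J)|\le R$, so that $F(J)=q(J)$. With $T=\tr J$,
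$$
W_K(J)-q(J)=\Big(\frac1K-\frac1b\Big)\Big(|J^\circ|^2+\frac{T^2}n\Big)+\frac{(T-b\mu)^2}{(n-1)b}-\mu(b-K).
$$
As $K$ is odd, either $K\le a$ or $K\ge b$.

If $K\le a$, we drop $|J^\circ|^2$ and minimize over $T$. This gives
$$
W_K(J)-q(J)\ge\mu(b-K)\left(\frac{b\mu}{(n-1)b+K}-1\right)\ge0 .
$$
If $K\ge b$, then for fixed $T$ the difference $W_K-q$ is a nonincreasing function of $|J^\circ|$. It therefore suffices to consider $|J^\circ|=R-|y(J)|$. There $q=L$, and \eqref{CS} applies.

(ii) By \eqref{Ulip}, the first inequality holds with
$$
\Psi(Y)=\frac{2\mu}n\tr Y+\frac{2R}b\max\Big(|Y^\circ|,\frac{|\tr Y|}{\sqrt{n(n-1)}}\Big).
$$
If $Y$ is singular, then $Y=Y\Pi$ for an orthogonal projection $\Pi$ of rank $n-1$. Hence $(\tr Y)^2=(Y:\Pi)^2\le(n-1)|Y|^2$, which is equivalent to $(\tr Y)^2\le n(n-1)|Y^\circ|^2$. So $\Psi(Y)=L(Y)$. Because $n-1<\mu$, the first inequality in \eqref{CS} is strict for $Y\neq0$. The existence of $\kappa$ follows, since the singular matrices of norm $1$ form a compact set.
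\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Comparison with the flat ball}

Let $M\subset\R^m$ have boundary $\Sp^{n-1}$. Let $\pi:M\to\R^n$ be the orthogonal projection, and let $X:M\to\B^n$ be $\pi$ followed by the nearest point projection onto $\B^n$. The map $X$ is $1$-Lipschitz and is the identity on $\partial M$. Its Jacobian $\rho=|\det dX|$ lies in $[0,1]$.

On the open set $M'=\pi^{-1}(\inte\B^n)$ we have $X=\pi$. Outside $M'$ we have $|X|=1$, so $\rho=0$ almost everywhere there. For a regular value $x\in\inte\B^n$ of $\pi$, the number
$$
K(x)=\#X^{-1}(x)
$$
is congruent modulo $2$ to the winding number of $\pi|_{\partial M}$ about $x$. Hence \emph{$K(x)$ is odd for almost every $x\in\B^n$}. By the area formula, $|M|\ge\int_M\rho=\int_{\B^n}K\ge|\B^n|$.

We keep the notation of Subsection \ref{sheets}.

\begin{prop}\label{comparison}
Let $s\in\R$ satisfy $|y(sI)|\le R$. Let $u:M\to\R^n$ be harmonic, with $\partial_\nu u=sx$ on $\partial M=\Sp^{n-1}$. Then
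$$
\int_M|du|^2+\mu|M|\ \ge\ q(sI)\,|\B^n|+(\mu-\kappa^2)\int_M(1-\rho).
$$
\end{prop}

\begin{proof}
Consider the matrix field $H_{ij}=\langle du_i,dX_j\rangle$ on $M$. For every smooth map $\phi:\R^n\to\R^n$, Green's formula gives
$$
\int_MH:D\phi(X)=\int_M\langle du,d(\phi\circ X)\rangle=s\int_{\Sp^{n-1}}x\cdot\phi=s\int_{\B^n}\ddiv\phi .
$$
In other words, the compactly supported matrix-valued measure
$$
G=X_*(H\,dV_M)-sI\,\mathbf 1_{\B^n}\,dx
$$
has divergence-free rows on $\R^n$.

We first separate the effect of the tilting of the sheets. We claim that, almost everywhere on $M$,
\begin{equation}\label{split}
H=\rho E+Y,\qquad\text{with}\quad|E|\le|du|\quad\text{and}\quad\Psi(Y)\le2\kappa(1-\rho)|du| .
\end{equation}
Where $\rho=0$, take $E=0$ and $Y=H$, which is singular and has norm at most $|du|$. Where $\rho>0$, use the polar decomposition $dX=\Lambda O$. Here $O$ is an isometry from the tangent space to $\R^n$, and $\Lambda$ is symmetric, with eigenvalues $c_1,\dots,c_n\in(0,1]$ whose product is $\rho$. Put $E=du\,O^{-1}$, so that $H=E\Lambda$ and $|E|=|du|$.

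Fix an orthonormal eigenbasis of $\Lambda$. For $S\subset\{1,\dots,n\}$, let $\Pi_S$ be the orthogonal projection onto the span of the eigenvectors with indices in $S$. Then
$$
\Lambda=\sum_Sw_S\Pi_S,\qquad w_S=\prod_{i\in S}c_i\prod_{i\notin S}(1-c_i),\qquad\sum_Sw_S=1 .
$$
The identity matrix has weight $\rho$ in this sum. Thus $Y=H-\rho E$ is a combination, with nonnegative weights of total $1-\rho$, of singular matrices $E\Pi_S$ of norm at most $|du|$. Now \eqref{split} follows from Proposition \ref{pointwise}(ii).

By the area formula, $X_*(\rho E\,dV_M)=J\,dx$, where $J\in L^1$ vanishes outside $\B^n$ and
$$
J(x)=\sum_{p\in X^{-1}(x)}E(p)\qquad\text{for almost every }x\in\B^n .
$$
Since $K(x)$ is odd, Proposition \ref{pointwise}(i) and the Cauchy--Schwarz inequality give
$$
F(J(x))\le\frac{|J(x)|^2}{K(x)}+\mu K(x)\le\sum_{p\in X^{-1}(x)}\big(|E(p)|^2+\mu\big).
$$
Integrating over the ball, we obtain
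\begin{equation}\label{flatpart}
\int_{\B^n}F(J)\le\int_M\rho\,\big(|du|^2+\mu\big).
\end{equation}

Let $\varphi_\epsilon\ge0$ be a standard mollifier. Write $G*\varphi_\epsilon=G_\epsilon+Y_\epsilon$, where
$$
G_\epsilon=(J-sI\mathbf 1_{\B^n})*\varphi_\epsilon,\qquad Y_\epsilon(x)=\int_M\varphi_\epsilon(x-X)\,Y .
$$
Jensen's inequality gives $\int\Psi(Y_\epsilon)\le\int_M\Psi(Y)$. We apply Proposition \ref{integral} to $G*\varphi_\epsilon$ with $y_0=y(sI)$. The linear term of $F$ contributes nothing, since this field has integral zero. Using also Proposition \ref{pointwise}(ii), we find
$$
0\le\int_{\R^n}\big(F(sI+G_\epsilon+Y_\epsilon)-F(sI)\big)\le\int_{\R^n}\big(F(sI+G_\epsilon)-F(sI)\big)+\int_M\Psi(Y).
$$
The function $F$ is globally Lipschitz, and $G_\epsilon\to J-sI\mathbf 1_{\B^n}$ in $L^1$. Moreover $F(sI)=q(sI)$, by the assumption on $s$. In the limit,
$$
q(sI)\,|\B^n|\le\int_{\B^n}F(J)+\int_M\Psi(Y).
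$$
By \eqref{split}, $\Psi(Y)\le(1-\rho)(|du|^2+\kappa^2)$. Combining this with \eqref{flatpart} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
We have seen that $\theta=|M|/|\B^n|\ge1$. Let $a$ be odd with $a\le\theta\le b=a+2$, and choose
$$
s=\frac{(n-1)\theta+a}n .
$$
Then $ns-b\mu=-(n-1)(b-\theta)$. Hence
$$
y(sI)^2=\frac{(n-1)(b-\theta)^2}n\le\frac{4(n-1)}n\le\frac{2b\mu}n=R^2,
$$
and
\begin{equation}\label{value}
q(sI)-\mu\theta=\frac{ns^2+(b-\theta)\big(b\mu-(n-1)(b-\theta)\big)}b=\frac{ns(s+b-\theta)}b .
\end{equation}

The coordinates $x_i$ have mean zero on $\Sp^{n-1}$, so the harmonic map $u$ of Proposition \ref{comparison} exists. Let $(f_k)$ be Steklov eigenfunctions of $M$ which form an orthonormal basis of $L^2(\Sp^{n-1})$. Expanding $u$ in these eigenfunctions gives
$$
\int_M|du|^2=s^2|\B^n|\sum_{k\ge1}\frac{\gamma_k}{\sigma_k(M)},\qquad\gamma_k=\frac1{|\B^n|}\sum_{i=1}^n\Big(\int_{\Sp^{n-1}}x_if_k\Big)^2 .
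$$
The functions $x_i/\sqrt{|\B^n|}$ are orthonormal on the sphere. Therefore $0\le\gamma_k\le1$ and $\sum_{k\ge1}\gamma_k=n$, and it follows that
$$
\int_M|du|^2\le s^2|\B^n|\sum_{k=1}^n\frac1{\sigma_k(M)} .
$$
Note that $bs/(s+b-\theta)=S_n(\theta)$ by \eqref{profile}. Proposition \ref{comparison} and \eqref{value} thus give
$$
\sum_{k=1}^n\frac1{\sigma_k(M)}\ \ge\ \frac n{S_n(\theta)}+\frac{\mu-\kappa^2}{s^2|\B^n|}\int_M(1-\rho).
$$
This proves the upper bound.

If equality holds, then $\rho=1$ almost everywhere, because $\kappa^2<\mu$. So $M'$ is dense, and by continuity $\pi$ has Jacobian $1$ on all of $M$. This means that every tangent space of $M$ is equal to $\R^n$. Being connected, $M$ lies in $\R^n$, and hence $M=\B^n$.

For sharpness, let $\theta\ge1$. Apply Proposition \ref{realize} to $M_0=\B^n\subset\R^{n+1}$, with $k=1$ and the conductivity of Proposition \ref{coated}. We obtain a hypersurface with boundary $\Sp^{n-1}$, volume at most $\theta|\B^n|$ and $\sigma_1>S_n(\theta)-\epsilon$. It is diffeomorphic to a ball if $n\ge3$.
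\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
The upper bound is \eqref{cgg}, that is, \cite[Theorem 1.1]{CGG}. For the lower bound, let $k_0$ be the number of connected components of $\Sigma$.

If $k\ge k_0$, then $\lambda_k(\Sigma)>0$. By Weyl's law, $\lambda_k(\Sigma)\ge c'k^{2/(n-1)}$ for all such $k$, where $c'>0$ depends only on $\Sigma$. Since $V-|M_0|\ge V/2$, the claim follows from Proposition \ref{collar}.

If $1\le k<k_0$, let $K$ be the largest odd integer not exceeding $V/|M_0|$. Then $K\ge V/(3|M_0|)$. Proposition \ref{realize}, applied to this constant conductivity, gives
$$
\sigma_k^*(\Sigma,V)\ge K\sigma_k(M_0)\ge\frac{\sigma_1(M_0)}{3|M_0|}\,V .
$$
This suffices, because only finitely many $k$ are concerned. In both cases the submanifolds used can be chosen diffeomorphic to $M_0$ when $n\ge3$.
\end{proof}

\end{document}
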